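# Colouring $(4K_1,C_4)$-free graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time algorithm that optimally colours every graph with no induced four-cycle and no stable set of size four. This settles one of the three cases left open by Lozin and Malyshev for forbidden induced subgraphs on four vertices. We also show that the problem is NP-complete if stable sets of size four are allowed.

## 1. Introduction

Lozin and Malyshev [8] classified the complexity of colouring for classes defined by forbidden induced subgraphs on at most four vertices, apart from three minimal cases. Two concern claw-free graphs. The third is the class of $(4K_1,C_4)$-free graphs, still listed as open in June 2026 [10].

Polynomial algorithms were known for the $(4K_1,C_4)$-free graphs that:

- are $C_5$-free (Fraser, Hamel, Hoàng, Holmes and LaMantia [3]);
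- are $C_6$-free (Penev [9], together with Foley et al. [2]);
- are $P_6$-free (Gaspers, Huang and Paulusma [6]; see also Hoàng, Javadi and Trotignon [7]);
- contain one of certain special induced subgraphs (Robin and Talon [10]).

The full class has unbounded clique-width (see [10]). On the negative side, colouring is NP-complete for $(C_4,P_9)$-free graphs [6]. We prove the following.

**Theorem 1.** *An optimal colouring of a $(4K_1,C_4)$-free graph can be found in deterministic polynomial time.*

**Theorem 2.** *Colouring is NP-complete for $C_4$-free graphs whose vertex set is a union of four cliques.*

Thus colouring $(sK_1,C_4)$-free graphs is polynomial for $s\le4$ and NP-complete for $s\ge5$. The exponent in Theorem 1 is very large.

**Method.** We start from the idea used by Gaspers and Huang [5] for $(P_6,C_4)$-free graphs. They classify vertices by their neighbourhoods in a small, carefully chosen reference subgraph. Many classes are cliques, and most pairs of classes are complete or anticomplete, so the graph is close to a blow-up of a small skeleton. Rigid exceptional configurations are treated separately.

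We choose the reference set by an interval-piercing argument instead of by hand. Unless the graph contains one exceptional graph $W$, the adjacencies not determined by the skeleton can then be handled by matroid intersection (Sections 3–6). Graphs containing $W$ have a circular structure (Section 7).

## 2. Preliminaries

"Contains" and "free" refer to induced subgraphs. "Bounded" means bounded by an absolute constant. Until Section 8, $G$ is a $(4K_1,C_4)$-free graph with vertex set $V$.

Two disjoint sets are *pure* if they are complete or anticomplete to each other, and *impure* otherwise. A vertex outside a set is *mixed* on it if it has both a neighbour and a non-neighbour there.

A *trigraph* is a finite set in which each pair has a *type*: black, white or red. To *redden* a trigraph is to change some pairs to red. A partition of $V$ into cliques defines a trigraph. A pair is red if its ends lie in two impure parts. Every other pair is black if adjacent and white if nonadjacent.

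Put $p=30$ and $h=4p+1=121$. Let $W$ be the graph on $\mathbb Z_h$ in which vertices at circular distance at most $p$ are adjacent.

We use the following theorem.

**Theorem (Alon [1]).** *Consider a finite family of sets, each a union of $d$ closed intervals of the line. If no $k+1$ members are pairwise disjoint, then some set of at most $2d^2k$ points meets every member.*

We also use standard facts on flows and matroids [11].

**Lemma 3.** *Let $K,U_1,U_2$ be disjoint sets, with a bipartite graph between $K$ and each $U_i$. Suppose each $U_i$ is partitioned into groups with prescribed quotas, and let $s$ be an integer. In polynomial time we can find, if they exist, matchings $M_i$ between $K$ and $U_i$ such that each group has exactly its quota covered and exactly $s$ vertices of $K$ are covered by both matchings.*

*Proof.* The subsets of $K$ that can be matched into $U_i$ without exceeding the quotas form a matroid $\mathcal M_i$. It is induced from a partition matroid, and independence is tested by a flow. If its rank is below the total quota of $U_i$, there is no solution. Otherwise the possible subsets of $K$ covered by $M_i$ are exactly its bases.

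Matroid intersection for $(\mathcal M_1,\mathcal M_2)$ and $(\mathcal M_1,\mathcal M_2^*)$ gives pairs of bases with the largest and the smallest intersection. Pass from one pair to the other by single exchanges. Each exchange changes the intersection size by at most one, so every intermediate value occurs. ∎

## 3. Choosing the reference set

For $X\subseteq V$, the *$X$-classes* are the singletons of $X$ and the classes of vertices of $V\setminus X$ with equal neighbourhoods in $X$.

Fix a maximum stable set $X_0$. There are at most ten $X_0$-classes, and each is a clique. Indeed, every vertex outside $X_0$ has a neighbour in $X_0$. Two vertices with the same unique neighbour in $X_0$ are adjacent because $X_0$ is maximum. Two vertices with two common neighbours in $X_0$ are adjacent because $G$ is $C_4$-free. Call the $X_0$-classes *base cliques*.

A *square* in a trigraph is a cyclic sequence of four distinct vertices whose four sides are non-white and whose two diagonals are non-black. A trigraph is *admissible* if:

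- **(A1)** it has no red triangle;
- **(A2)** no four vertices are pairwise non-black;
- **(A3)** in every square, both diagonals and some two opposite sides are red.

It is *locally admissible* if every subtrigraph induced by at most $11$ vertices can be reddened to an admissible one.

**Lemma 4.** *If $G$ is $W$-free, there is a set $X\supseteq X_0$ of bounded size such that the trigraph of the $X$-classes is locally admissible.*

*Proof.* **Gaps.** Let $A,B$ be distinct base cliques. Since $G$ is $C_4$-free, the neighbourhoods in $B$ of the vertices of $A$ are nested. So we can fix a linear order on $A\cup B$ in which $a\in A$ and $b\in B$ are adjacent exactly when $b<a$. Fix one such order for each unordered pair of base cliques.

A *gap* is the space between two consecutive elements, one from each clique; these elements are its *ends*. For $a\in A$ and $b\in B$, let $I(a,b)$ be the nonempty interval of gaps between $a$ and $b$. Place the gap sequences for all pairs of base cliques one after another at integer points of a line.

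Suppose $X\supseteq X_0$ contains both ends of a gap in $I(a,b)$. The side of this gap on which a vertex of $A$ lies is determined by its adjacency to the end in $B$, and vice versa. Hence the $X$-classes of $a$ and $b$ lie entirely on opposite sides of the gap, and $ab$ is not red.

**Patterns.** Call a trigraph $H$ on $\{1,\dots,r\}$, where $r\le11$, *bad* if it cannot be reddened to an admissible one. An *occurrence* of $H$ is a tuple $(v_1,\dots,v_r)$ of distinct vertices in which black pairs are adjacent, white pairs are nonadjacent, and red pairs have their ends in different base cliques. Its *trace* is the union of $I(v_i,v_j)$ over the red pairs $ij$. For bad $H$ the trace is nonempty, since induced subgraphs of $G$ are admissible.

We claim that a bad $H$ has only boundedly many occurrences with pairwise disjoint traces. Given this, Alon's theorem supplies boundedly many gaps meeting all traces of all bad trigraphs. Add their ends to $X_0$ to obtain $X$. By the observation on gaps, no bad trigraph is induced in the trigraph of the $X$-classes.

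Suppose then that $H$ has sufficiently many occurrences with pairwise disjoint traces. By Ramsey's theorem, we can choose among them $(v_1^t,\dots,v_r^t)$, $0\le t<h$, such that:

- the base clique of $v_i^t$ depends only on $i$;
- the equalities and adjacencies among the entries of tuples $s$ and $t$ are the same for all $s<t$.

We call $t$ a *time*. For $i\ne j$ we never have $v_i^s=v_j^t$, since applying such an equality to three times gives an equality within one tuple.

Define a trigraph $H'$ as follows. The pair $ij$ is black if $v_i^s,v_j^t$ are adjacent for all $s\ne t$, white if they are nonadjacent for all $s\ne t$, and red otherwise. Orient each red pair, writing $i\to j$ if, for $s\ne t$, the vertices $v_i^s,v_j^t$ are adjacent exactly when $s<t$. If $i$ is in a red pair of $H'$, the vertices $v_i^t$ are not all equal, so they are all distinct and form a clique.

**$H'$ is a reddening of $H$.** Let $ij$ be non-red in $H'$. If $i$ and $j$ have the same base clique, the pair is black in both trigraphs. Otherwise, say $v_i^s<v_j^t$ for all $s\ne t$. This also holds for $s=t$, since otherwise
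$$v_i^1<v_j^2<v_i^2<v_j^1<v_i^1.$$
Thus $I(v_i^1,v_j^1)$ and $I(v_i^2,v_j^2)$ share a gap. So $ij$ is not red in $H$, and it has the same type in $H$ and $H'$.

**$H'$ is admissible.** Suppose $i\to j\to k$. Then $v_i^2,v_j^4,v_j^1,v_k^3$ is a path, and $v_i^2v_j^1$ and $v_j^4v_k^3$ are non-edges. Its ends are therefore nonadjacent. The same holds with times $2$ and $3$ interchanged, so $ik$ is white. Every orientation of a triangle has a directed two-edge path, so (A1) holds.

Now take four indices violating (A2) or (A3). Try to give them distinct times so that the corresponding vertices induce $4K_1$ or $C_4$, respectively. Each red pair imposes one inequality between two times. The attempt must fail, so these inequalities contain a directed cycle, of length four by (A1).

For a square violating (A3), this cycle does not consist of the diagonals and two opposite sides, so it consists of the four sides. In both cases we obtain indices $z_i$, $i\in\mathbb Z_4$, with $z_{i+1}\to z_i$. The pairs $z_iz_{i+2}$ are non-black, and hence white by (A1).

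For $0\le j<h$, write $4j=ih+t$ with $0\le t<h$, and select $v_{z_i}^t$. The selected times are distinct. Two selected vertices are adjacent exactly when their numbers $4j$ have circular distance less than $h$ in $\mathbb Z_{4h}$. They therefore induce $W$, a contradiction.

So $H'$ is admissible and $H$ is not bad. This proves the claim. ∎

## 4. Forced pairs

An ordered red pair $(y,q)$ in a trigraph is *forced* if it has a *witness* $(y^+,y^-,z)$, meaning that:

- each of $y^+,y^-$ is red to $q$, and is equal or non-white to $y$ (we allow $y^+=y^-$);
- $z\notin\{q,y^+,y^-\}$, and $z$ is non-white to $y^+$ and non-black to both $y^-$ and $q$.

We then call $y$ a *tail*. Let $\Lambda$ be the set of vertices other than $y$ that are non-black to $y$. Put
$$L=\{q\}\cup\{u\in\Lambda:uq\text{ is black}\},\qquad R=\{u\in\Lambda:uq\text{ is white}\}.$$

**Lemma 5.** *Let $(y,q)$ be forced in a locally admissible trigraph. Then:*

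*(a) $\Lambda=L\cup R$.*

*(b) All pairs within $L$ and all pairs within $R$ are black.*

*(c) Every forced pair $(y,q')$ gives the same unordered partition $\{L,R\}$.*

*(d) If $u\in L$, $v\in R$ and $uv$ is non-white, then $u$ and $v$ are white to every red neighbour of $q$.*

*(e) If $u\in L$ is non-white to some red neighbour of $q$, then $u$ is not a tail. In particular, $q$ is not a tail.*

*Proof.* A failure of any statement involves at most $11$ vertices, including witnesses. Redden the trigraph on these vertices to an admissible one. Forced pairs stay forced, and non-white and non-black pairs stay so. Once (a) is proved for admissible trigraphs, it shows that vertices of $\Lambda$ keep their membership in $L$ or $R$. The failure would therefore persist. So we may assume that the trigraph is admissible.

We first observe:

> $(*)$ If $a,b$ are red to $q$ and $ab$ is black, then every $u\notin\{a,b,q\}$ that is non-white to $q$ has the same type to $a$ as to $b$.

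Otherwise we may assume that $ua$ is non-white and $ub$ is non-black. Apply (A3) to the square $b,a,u,q$. Since $ab$ is black, both $ub$ and $ua$ are red, a contradiction.

Fix a witness. By (A1), each of $y^\pm$ is equal or black to $y$. In particular, $y^\pm\notin\Lambda$ and $z\ne y$. Also, $zq$ is white. Otherwise it is red, and $(*)$ gives $z$ the same type to $y^+$ and $y^-$. That type must be red, contrary to (A1).

**(a)** Let $u\in\Lambda\setminus\{q\}$. If $uq$ is non-white, then $u$ is non-black to $y^\pm$ by $(*)$. Moreover $uz$ is white, since otherwise $u,q,y^+,z$ is a square with a white diagonal. Conversely, if $uz$ is white and $uy^-$ is non-black, then $uq$ is black by (A2) applied to $\{u,q,y^-,z\}$. This proves (a), together with
$$L=\{u\in\Lambda: uz\text{ is white and }uy^-\text{ is non-black}\}.\tag{1}$$

**(b)** Apply (A2) to $\{u,v,y^-,z\}$ when $u,v\in L$, and to $\{u,v,y,q\}$ when $u,v\in R$.

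**(c)** We prove more: *every* red pair $(y,q')$ is forced and gives the same partition. If $q'\in L\setminus\{q\}$, then $q'$ is red to $y^\pm$ by $(*)$ and white to $z$ by (1). So the same witness works, and (1) gives the same $L$.

If $q'\in R$, then $(y,y,q)$ witnesses $(y,q')$, and $(y,y,q')$ witnesses $(y,q)$. By (1) for the latter witness, $L$ consists of the vertices of $\Lambda$ white to $q'$. So the two sides are interchanged.

**(d)** Clearly $u\ne q$. If $uy$ were red, the proof of (c) would make $v$ white to $u$. So $uy$ is white. Let $y'$ be red to $q$. By (a), $y'$ is equal or black to $y$, so $uy'$ is white by $(*)$. If $vy'$ were non-white, $u,q,y',v$ would be a square with white diagonals.

**(e)** Suppose first that $q$ is a tail. By the proof of (c), $(q,y)$ is forced; let $(q^+,q^-,w)$ be a witness. Then $w$ is white to $y$, and $q^\pm$ are red neighbours of $y$ in $L$. By the proof of (c), $w$ is black to both $q^\pm$ if $w\in L$, and white to both if $w\in R$. Either contradicts the definition of a witness.

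Now let $u\in L\setminus\{q\}$ be non-white to a red neighbour of $q$. By (a) and $(*)$, $uy$ is non-white, hence red. So $(y,u)$ is forced, and $u$ is not a tail by the preceding paragraph. ∎

## 5. The structure theorem

Consider a partition of $V$ into cliques, called *cells*. Its *cell graph* joins two cells when they are impure. A *zone* is the union of the cells in a component of the cell graph that has at least one edge.

We call the partition a *hub partition* if each zone $Z$ has a clique $K\subseteq Z$ and disjoint sets $P_1,P_2\subseteq V\setminus Z$, all three unions of cells, such that:

- **(H1)** every red pair in $Z$ has an end in $K$;
- **(H2)** the non-neighbours of each $y\in K$ can be partitioned into possibly empty sets $P_1,P_2,F_1(y),F_2(y)$, where $F_i(y)$ is a clique, complete to $P_i$ and anticomplete to $P_{3-i}\cup F_{3-i}(y)$.

**Theorem 6.** *If $G$ is $W$-free, it has a hub partition with boundedly many cells. Such a partition, with the sets above, can be found in polynomial time.*

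*Proof.* Take $X$ from Lemma 4, and let $T$ be the trigraph of the $X$-classes. Pair types and forced pairs in this proof refer to $T$.

Call two impure classes *partners*. Write $A\Rightarrow B$ if the pairs in $A\times B$ are forced. This depends only on the classes, because permutations within classes are automorphisms of $T$. A class $A$ with a partner is of one of three kinds.

1. *Two partners $B,B'$ are not complete to each other.* Witnesses of the form $(y,y,z)$ give $A\Rightarrow B$ and $A\Rightarrow B'$. By Lemma 5(a,c), no third partner is complete to both $B$ and $B'$. So the same argument gives $A\Rightarrow B''$ for every partner $B''$.

2. *The partners are pairwise complete, and $B\Rightarrow A$ for some partner $B$.* The same witness gives $B'\Rightarrow A$ for every partner $B'$.

3. *The partners are pairwise complete, and none satisfies $B\Rightarrow A$.* Let $B,B'$ be distinct partners. Singletons of $X$ have no partners, so some $x\in X$ is complete to one, say $B$, and anticomplete to the other. Then $x$ is complete to $A$, since otherwise $(b,b',x)$ witnesses $B\Rightarrow A$ for $b\in B$, $b'\in B'$. Hence each $a\in A$ is complete to $B$ or anticomplete to $B'$, as otherwise some $x,b,b',a$ induce $C_4$. It follows that the vertices of $A$ mixed on any given partner are all complete, or all anticomplete, to each other partner.

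Form the cells by splitting each class according to whether a vertex is complete to, anticomplete to, or mixed on each other class. There are boundedly many cells. If cells $A'\subseteq A$ and $B'\subseteq B$ are impure, then all vertices of $A'$ are mixed on $B$, and all vertices of $B'$ are mixed on $A$. Orient this edge of the cell graph from $A'$ to $B'$ if $A\Rightarrow B$.

If $A$ is of kind 3, all edges at $A'$ go to cells of a single partner $B$, and no other cell of $A$ is joined to a cell of $B$. Thus, at every cell, the edges are all outgoing, all incoming, or all unoriented. Lemma 5(e) makes the first two possibilities exclusive. So in each zone either all edges are oriented or none is.

**Unoriented zones.** Both ends of every edge lie in classes of kind 3, so the zone consists of two cells $K,Q$. Among the cells anticomplete to $K$, let $P_1$ be the union of those complete to $Q$, and $P_2$ the union of the rest. Put $F_1(y)=Q\setminus N(y)$ and $F_2(y)=\emptyset$. Then (H1) and (H2) hold.

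**Oriented zones.** Let $K$ be the union of the source cells, so that (H1) holds. Call $(y,q)$ a *link* if the zone has an edge from the cell of $y$ to the cell of $q$. Links are forced. By Lemma 5(a), a non-neighbour of $y$ lies in $L$ if it is in $N[q]$, and in $R$ otherwise.

We show that $K$ is a clique. Source cells are pairwise pure. If two are anticomplete, take a shortest path
$$A_0,Q_1,A_1,\dots,Q_m,A_m$$
in the cell graph joining such a pair. Lemma 5(a) gives $m\ge2$. By minimality, $A_m$ is complete to $A_1$ and pure with $Q_1$. Likewise $A_0$ is complete to $A_{m-1}$ and pure with $Q_m$.

If $A_m$ were complete to $Q_1$, its vertices would contradict Lemma 5(e) for a link in $A_0\times Q_1$. So $A_m$ is anticomplete to $A_0\cup Q_1$.

Now take a link in $A_m\times Q_m$. Both $A_0$ and $Q_1$ are pure with $Q_m$, so each lies wholly in $L$ or wholly in $R$. There is a non-edge between them, so by Lemma 5(b) they lie on opposite sides. There is also an edge between them. By Lemma 5(d), its end in $A_0$ is anticomplete to $A_{m-1}$, a contradiction. Thus $K$ is a clique.

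Let $P$ be the union of the cells anticomplete to $K$. It is disjoint from the zone. Any two links are connected by a sequence of links in which one end changes at a time. Changing $q$ preserves $\{L,R\}$ by Lemma 5(c). Changing $y$ preserves the sides of all common non-neighbours. So all links induce the same unordered partition $\{P_1,P_2\}$ of $P$. Its parts are unions of cells, since the cells of $P$ are pure with those of the zone.

A *cross edge* of a link $(y,q)$ is an edge of $G$ between non-neighbours of $y$ on opposite sides. By Lemma 5(c,d), it remains a cross edge when either end of the link changes. It is therefore a cross edge of every link. By Lemma 5(d), its ends are white to all of $K$, so they lie in $P$.

For $y\in K$, number its two sides so that side $i$ meets $P$ in $P_i$. Let $F_i(y)$ consist of the non-neighbours of $y$ on side $i$ outside $P$. The sides are cliques by Lemma 5(b), and all cross edges lie in $P$. This gives (H2).

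**Algorithm.** Try all $X\supseteq X_0$ up to the size bound of Lemma 4 and form the cells. For each zone, try the boundedly many choices of $K,P_1,P_2$. Condition (H2) is easy to test, since the nonempty sets $F_i(y)$ must be the components of $G-(N[y]\cup P_1\cup P_2)$. ∎

## 6. Colouring with a hub partition

**Proposition 7.** *Given a hub partition with boundedly many cells, we can colour $G$ optimally in polynomial time.*

*Proof.* Pair types now refer to the cells. Fix a zone $Z$ with its sets $K,P_i,F_i(y)$, and put $P=P_1\cup P_2$. For $y\in K$, (H2) has two consequences:

- **(i)** A cell outside $Z$ that meets $F_i(y)$ is contained in $F_i(y)$. Indeed, it is a clique, anticomplete to $y$ and disjoint from $P$.
- **(ii)** A red pair outside $Z$ whose ends are both nonadjacent to $y$ lies in $P$. Otherwise (i) and (H2) would make its two cells pure.

**Representatives.** An *assignment* is a set of triples $(y,i,u)$ with $y\in K$ and $u\in F_i(y)$, in which each *slot* $(y,i)$ and each $u$ occurs at most once. We say that it *uses* these vertices $u$. Its *profile* is defined as follows.

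- If $P=\emptyset$, it records the number of used vertices in each cell.
- If $P\ne\emptyset$, it records these numbers separately for $i=1,2$, and also the number of $y$ with both slots filled.

There are polynomially many possible profiles. For each one we compute a *representative* assignment, if one exists. When $P=\emptyset$, this is a flow problem. When $P\ne\emptyset$, any vertex of $P$ distinguishes the sets $U_i=\bigcup_yF_i(y)$, so they are disjoint and Lemma 3 applies.

For an assignment $\beta$, let $E(\beta)$ be the set of red pairs $yu$ with $(y,i,u)\in\beta$ for some $i$.

**Exchange claim.** *Any colouring can be changed, without adding colours, so that its monochromatic red pairs in $Z$ are exactly $E(\beta)$ for some representative $\beta$. The monochromatic red pairs in other zones do not change.*

The colouring defines an assignment $\alpha$, consisting of the triples $(y,i,u)$ in which $u\in F_i(y)$ has the colour of $y$. Let $\beta$ be the representative with the same profile. By (i), we can alter $\beta$ so that it uses the same vertices as $\alpha$ outside $Z$. This changes neither $E(\beta)$ nor the set of filled slots.

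A vertex used by $\beta$ but not by $\alpha$ now lies in $Z$, and its colour class misses $K$. In those colour classes, replace these vertices bijectively by the vertices used by $\alpha$ but not by $\beta$, respecting cells. By (H1), no affected pair is red, so the classes remain stable.

It remains to rebuild the $|K|$ classes meeting $K$. Give each $y$ a class consisting of $y$ and the vertices assigned to it by $\beta$.

If $P\ne\emptyset$, equality of profiles gives a permutation $\pi$ of $K$ such that $\beta$ fills $(y,i)$ exactly when $\alpha$ fills $(\pi(y),i)$. Add to the class of $y$ the vertices of $P$ in the old class of $\pi(y)$. If slot $i$ is filled, these vertices lie in $P_{3-i}$, so the new class is stable.

The intersections of the classes with $P$ have been kept intact. By (ii), the monochromatic red pairs in other zones are unchanged. This proves the claim.

**Algorithm.** Try all choices of one representative for each zone. There are polynomially many, since the number of zones is bounded. For each choice, let $E^*$ be the union of the sets $E(\beta)$. The components of $(V,E^*)$ are stable sets of $G$; call them *clusters*.

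Two clusters are *compatible* if all pairs between them are white. This depends only on the sets of cells they meet, so there are boundedly many kinds of cluster. Dynamic programming over the numbers of remaining clusters of each kind gives, in polynomial time, a partition into the fewest groups of pairwise compatible clusters. Return the best partition over all choices.

Every such partition is a colouring. Conversely, apply the claim to an optimal colouring, one zone after another. The result has exactly $E^*$ as its set of monochromatic red pairs for one of our choices. Its colour classes are then unions of pairwise compatible clusters. ∎

## 7. Graphs containing $W$

For any partition $(V_i:i\in\mathbb Z_4)$ of $V$, with empty parts allowed, define a digraph $D$ as follows. For $u\in V_i$ and $v\in V_{i+1}$, put $u\to v$ if they are nonadjacent and $v\to u$ if they are adjacent. Thus $D$ is a bipartite tournament between $V_0\cup V_2$ and $V_1\cup V_3$.

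Call the partition *cyclic* if each $V_i$ is a clique anticomplete to $V_{i+2}$.

**Lemma 8.** *For a cyclic partition, every strong component of $D$ meets at most three parts.*

*Proof.* A directed four-cycle meeting two parts or four parts would induce $C_4$ or $4K_1$ in $G$. So every directed four-cycle meets exactly three parts. It meets one part twice, its *doubled* part, and misses the opposite part. We use only this property, which is preserved by reversing all arcs.

Let $a\to b\to a'\to d\to a$ have doubled part $V_i\ni a,a'$. Since no directed four-cycle meets four parts:

> $(\dagger)$ Each vertex of $V_{i+2}$ has arcs to both $b,d$ or arcs from both.

We show that every directed four-cycle with a different doubled part is disjoint from this one.

Suppose its doubled part is $V_{i+2}$ and, by symmetry, it contains $b$. Write it as $c\to b\to c'\to e\to c$. Applying $(\dagger)$ to it gives $a\to e\to a'$. Then $a\to e\to a'\to d\to a$ meets only two parts, a contradiction.

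Otherwise we may assume that its doubled part contains $b$. Write it as $b_1\to f\to b_2\to c\to b_1$, with $f\in V_i$ and $c\in V_{i+2}$. By $(\dagger)$, after reversing all arcs and renaming if necessary, $c\to b$ and $c\to d$. We deduce in turn:

- $f\to d$, by $(\dagger)$ for the second cycle;
- $b_2\to a$, since otherwise $a\to b_2\to c\to d\to a$ meets four parts;
- $f\to b$, since otherwise $a\to b\to f\to b_2\to a$ meets two parts.

These arcs show that $f\notin\{a,a'\}$ and $b\notin\{b_1,b_2\}$. So the cycles are disjoint.

Finally, let $u\to v$ be an arc in a strong component. A shortest directed path from $v$ to $u$ has at least three arcs, and any four consecutive vertices on it form a directed cycle. So a nontrivial strong component is covered by directed four-cycles that are connected through shared vertices. They all have the same doubled part, and all miss the opposite part. ∎

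**Lemma 9.** *Given a cyclic partition, we can colour $G$ optimally in polynomial time.*

*Proof.* The *shape* of a stable set is the set of indices of the parts it meets. The *count vector* of a colouring lists the number of colour classes of each of the $15$ shapes.

A strong component $C$ lies in some $V_{i-1}\cup V_i\cup V_{i+1}$, and $V_{i-1}$ is anticomplete to $V_{i+1}$. A colouring of $G[C]$ therefore amounts to two matchings of non-edges, from $C\cap V_i$ to $C\cap V_{i-1}$ and to $C\cap V_{i+1}$, together with some pairs formed from the uncovered vertices of the two outer parts. Its count vector is determined by the two matching sizes, the number of doubly covered vertices, and the number of additional pairs. By Lemma 3 we can list all feasible count vectors of $G[C]$, each with a colouring.

Process the strong components in topological order. An earlier vertex of $V_i$ is adjacent to a later vertex of $V_j$ exactly when $j\in\{i-1,i\}$. So whether an earlier colour class can merge with a later one depends only on their shapes.

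Maintain all feasible count vectors for the processed vertices, each with a colouring. To add a component, try all pairs of count vectors and all numbers of merges for each compatible pair of shapes. This takes polynomial time. At the end, choose a vector of minimum sum. ∎

**Lemma 10.** *If $G$ contains $W$ and has no universal vertex, a cyclic partition can be found in polynomial time.*

*Proof.* Find a copy of $W$ and identify it with $\mathbb Z_h$.

**Neighbourhoods in $W$.** For $x\notin W$, put $I=N(x)\cap W$ and $J=W\setminus I$. The forbidden subgraphs give two rules:

- **(R1)** the neighbours in $I$ of any $j\in J$ are pairwise adjacent;
- **(R2)** $J$ has no stable set of size three.

By (R2), $I\ne\emptyset$. Suppose $J\ne\emptyset$, and rotate so that a given maximal interval of $J$ is $[0,\ell-1]$. Since $-1\in I$, (R1) at $0$ gives $p\in J$.

Suppose some $i\in I$ satisfies $0<i<p$. Applying (R1) at $0$, at $p$, and then at $-p$ shows that $J$ contains
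$$[-p,i-p-1],\qquad[i+p+1,2p],\qquad[2p+1,3p-1].$$
This violates (R2): use $\{0,p+2,2p+3\}$ if $i=1$, and $\{p,2p+1,3p+2\}$ if $i>1$. Hence $\ell\ge p+1$.

If $\ell\le2p-1$, then $-1$ and $\ell$ violate (R1) at $p-1$. So every maximal interval of $J$ has at least $2p$ vertices, and there is room for only one. Also $\ell\le2p+2$, since $\{0,p+1,2p+2\}$ is stable. Thus $I$ is an interval with between $2p-1$ and $2p+1$ vertices.

In particular, every vertex has two nonadjacent neighbours in $W$. A vertex with $J=\emptyset$ would therefore be universal, so there is none. Hence every $x\in V$ has a *centre* $\gamma(x)\in\{0,\dots,h-1\}$ with
$$[\gamma(x)-p+1,\gamma(x)+p-1]\subseteq N[x]\cap W\subseteq[\gamma(x)-p,\gamma(x)+p].$$
For $x\in W$ we have $\gamma(x)=x$.

Let distinct vertices $x,y$ have centres at circular distance $d$, say $0$ and $d$.

- If $d\le p-3$, then $N[x]\cap N[y]$ contains two nonadjacent vertices. So $x,y$ are adjacent.
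- If $d\ge p+2$, then $d-p-1\in N[x]\setminus N[y]$ is adjacent to $p+1\in N[y]\setminus N[x]$. So $x,y$ are nonadjacent.

**Cutting the circle.** Write $4\gamma(x)=ih+t(x)$ with $0\le t(x)\le120$, and put $x$ in $V_i$. Two vertices are adjacent if their values $4\gamma$ are at distance at most $h-13$ in $\mathbb Z_{4h}$, and nonadjacent if that distance is at least $h+13$. Consequently:

- the partition is cyclic on $\{x:t(x)\ge13\}$ and on $\{x:t(x)\le107\}$;
- if $u,v$ lie in consecutive parts, in either order, and $t(v)\ge t(u)+13$, then $u\to v$.

Let $S$ be the set of vertices with a directed path, possibly trivial, to a vertex with $t\le12$. We claim that $t\le107$ on $S$.

Otherwise take such a path from a vertex $x$ with $t(x)\ge108$, and stop just before its first vertex with $t\le12$. We reach a vertex $x'$ with $13\le t(x')\le24$. In each part, the values of $t$ on $W$ run through a whole residue class modulo $4$ in $[0,120]$. So from $x'$ we can follow arcs through vertices of $W$, each time moving to the next part and increasing $t$ by between $13$ and $16$.

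After three or four steps we have visited all four parts, are in a part consecutive to that of $x$, and have $t\le88$. An arc then leads back to $x$. This closed walk lies in $\{t\ge13\}$, contrary to Lemma 8. The claim follows.

The partition is therefore cyclic on both $S$ and $V\setminus S$. By the definition of $S$, every arc between these sets leaves $S$. So $V_i\setminus S$ is complete to $V_{i+1}\cap S$ and anticomplete to $V_{i-1}\cap S$. It follows that the sets
$$(V_i\setminus S)\cup(V_{i+1}\cap S),\qquad i\in\mathbb Z_4,$$
form a cyclic partition of $G$. ∎

**Proof of Theorem 1.** Remove the universal vertices and give each its own colour. Test by brute force whether the remaining graph contains $W$. If it does, apply Lemmas 10 and 9. Otherwise apply Theorem 6 and Proposition 7. ∎

## 8. Proof of Theorem 2

Membership in NP is clear. We reduce from Numerical 3-Dimensional Matching, which is NP-complete [4]. An instance consists of three lists $(a_i),(b_j),(c_k)$ of $n$ positive integers each, with total sum $nB$. The question is whether they can be split into $n$ triples of sum $B$, each with one entry from each list.

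**Construction.** Let $K$ be the set of index triples $y=(i,j,k)$ with $a_i+b_j+c_k=B$. Write $(y_1,y_2,y_3)=(a_i,b_j,c_k)$ and $m=|K|$. We may assume that every $i$ occurs as a first index in $K$, since otherwise the answer is no.

Let $D_1$ be the multiset $\{y_1:y\in K\}$ with the multiset $\{a_i\}$ removed. Let $D_2$ and $D_3$ be the multisets $\{b_j\}$ and $\{c_k\}$. For $r=1,2,3$, let $Q_r$ have one vertex $q$ for each entry of $D_r$, and let $w(q)$ be that entry. Add a set $S_r$ of $m-|Q_r|$ vertices. In particular, $|S_1|=|Q_2|=|Q_3|=n$.

The edges are exactly the following:

- $K$ and the three sets $Q_r\cup S_r$ are cliques, each of size $m$;
- $S_1$ is complete to $S_2\cup S_3$;
- $y\in K$ is adjacent to $q\in Q_1$ when $y_1>w(q)$;
- for $r=2,3$, $y\in K$ is adjacent to $q\in Q_r$ when $y_r<w(q)$.

**The graph is $C_4$-free.** Deleting $K$ leaves a blow-up of a forest by cliques, which is chordal. So an induced $C_4$ has one or two vertices in $K$. If it has one, the two neighbours of that vertex on the cycle lie in different sets $Q_r$, and they have no common neighbour outside $K$. If it has two, the other two vertices are adjacent and so lie in the same $Q_r$. Their neighbourhoods in $K$ are then nested. Both cases are impossible.

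**Correctness.** Suppose $Y\subseteq K$ is a solution. Give the vertices of $K$ distinct colours. Use the colours of $Y$ on $S_1,Q_2,Q_3$, and the other colours on $Q_1,S_2,S_3$. We can do this so that each $q\in Q_r$ gets the colour of a vertex $y$ with $y_r=w(q)$. The result is a proper $m$-colouring.

Conversely, in an $m$-colouring every colour appears once in each of the four cliques. Let $Y$ be the set of $n$ vertices of $K$ whose colours appear on $S_1$. These colours miss $S_2\cup S_3$, so they are exactly the colours of $Q_2$ and of $Q_3$. The other colours are those of $Q_1$. Comparing values within colour classes gives
$$\sum_{y\in K\setminus Y}y_1\le\sum_{y\in K}y_1-\sum_i a_i,\qquad \sum_{y\in Y}y_2\ge\sum_j b_j,\qquad \sum_{y\in Y}y_3\ge\sum_k c_k.$$
The first inequality says that $\sum_{y\in Y}y_1\ge\sum_i a_i$. Since $\sum_{y\in Y}(y_1+y_2+y_3)=nB$, all three inequalities are tight, and so is every individual comparison. The three coordinate multisets of $Y$ are therefore the three given lists, which yields a solution. ∎

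## References

1. N. Alon, Piercing $d$-intervals, *Discrete Comput. Geom.* 19 (1998), 333–334.
2. A. M. Foley, D. J. Fraser, C. T. Hoàng, K. Holmes and T. P. LaMantia, The intersection of two vertex coloring problems, *Graphs Combin.* 36 (2020).
3. D. J. Fraser, A. M. Hamel, C. T. Hoàng, K. Holmes and T. P. LaMantia, Characterizations of $(4K_1,C_4,C_5)$-free graphs, *Discrete Appl. Math.* 231 (2017).
4. M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
5. S. Gaspers and S. Huang, Linearly $\chi$-bounding $(P_6,C_4)$-free graphs, *J. Graph Theory* 92 (2019).
6. S. Gaspers, S. Huang and D. Paulusma, Colouring square-free graphs without long induced paths, arXiv:1805.08270.
7. C. T. Hoàng, R. Javadi and N. Trotignon, On the structure of $(4K_1,C_4,P_6)$-free graphs, arXiv:2511.23195.
8. V. V. Lozin and D. S. Malyshev, Vertex coloring of graphs with few obstructions, *Discrete Appl. Math.* 216 (2017).
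9. I. Penev, On the clique-width of $(4K_1,C_4,C_6,C_7)$-free graphs, *Discrete Appl. Math.* 285 (2020).
10. C. Robin and A. Talon, A program to find families of graphs in Free$\{C_4,4K_1\}$ with bounded clique width, arXiv:2606.17307.
11. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
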